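# A short proof of the Dougherty–Jech theorem on embedding algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dougherty and Jech proved that the limit $A_\infty$ of Laver's finite left-distributive algebras is free if and only if there is a nontrivial embedding algebra of increasing functions on the natural numbers. We give a short proof which uses only the left distributive law and the rule for critical points. The main step is a direct argument that inequivalent words act differently on critical points. The same argument extends Laver's theorem on the separation of elementary embeddings to compositions, a case which Dougherty and Jech left open.

## 1. Introduction

This paper concerns algebras generated by one element under a binary operation which obeys the left distributive law $a(bc)=(ab)(ac)$, and the representation of the free such algebra by functions on the natural numbers.

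Laver [7] showed that a nontrivial elementary embedding of $V_\lambda$ into itself generates a free algebra under application. In [8] he found finite quotients $A_n$ of this algebra, now called the Laver tables. The tables and their limit $A_\infty$ can be defined without set theory, but the known proofs that $A_\infty$ is free need large cardinals. Dougherty and Jech [6, Theorem 5.2] proved that $A_\infty$ is free exactly when there is a nontrivial *embedding algebra*, that is, a left-distributive algebra of increasing functions on $\omega$ whose critical points behave like those of elementary embeddings. For later accounts of the subject, see [1, 4, 5].

The tables attach a function $e_a$ to each word $a$, and the difficulty is to show that inequivalent words receive different functions. For elementary embeddings this is a theorem of Laver [8, Theorem 13], whose proof uses suprema of sets of ordinals. Dougherty and Jech therefore axiomatize two-sorted algebras with a composition and a family of congruences, adjoin formal suprema to them, and then appeal to Laver's proof in the enlarged structure. The converse direction also passes through two-sorted algebras.

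We use neither composition, nor two-sorted algebras, nor suprema, nor Laver's theorem. Let $u_n=1(1(\cdots(1\cdot1)))$, with $n+1$ occurrences of the generator. A computation of a few lines (Lemma 5.2) shows that, for large $n$, the critical point of $(u_na)u_n$ strictly decreases when $a$ is replaced by $ac$. This separates inequivalent words, and it yields the embedding algebra and the freeness of $A_\infty$ at the same time. The converse is reduced to two short inductions.

Sections 2 and 3 contain standard material, with proofs. The only result assumed in the proof of the theorem is the existence of the tables, which is needed to state it. The theorem is stated in Section 4 and proved in Sections 5–7. Section 8 gives two by-products.

## 2. The free algebra

Let $W$ be the set of words formed from the symbol $1$ with one binary operation. Products associate to the left, so the left distributive law reads
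$$a(bc)=ab(ac).\tag{LD}$$
Write $a\equiv b$ if (LD) transforms $a$ into $b$; the free algebra is $W/{\equiv}$. Write $a<_Lb$ if $b\equiv ac_1\cdots c_k$ for some words $c_1,\dots,c_k$ with $k\ge1$. Put $u_0=1$ and $u_{n+1}=1u_n$.

**Lemma 2.1.** *Let $a,b\in W$.*

(i) *$a1\not\equiv1$, and $a1\equiv b1$ implies $a\equiv b$.*

(ii) (Dehornoy [3]) *$au_n\equiv u_{n+1}$ for all large $n$.*

*Proof.* (i) Each side of (LD) is a product whose right factor is again a product. So any application of (LD) to $a1$, in either direction, takes place inside $a$.

(ii) This is clear for $a=1$. If it holds for $b$ and $c$, then for large $n$
$$bcu_n\equiv bc(bu_{n-1})\equiv b(cu_{n-1})\equiv bu_n\equiv u_{n+1}.\qquad\blacksquare$$

**Theorem 2.2** (Dehornoy [2, 3]). *If $a\not\equiv b$, then $a<_Lb$ or $b<_La$.*

*Proof.* We recall Dehornoy's argument. Write $a\to_1b$ if $b$ is obtained from $a$ by changing one subword $x(yz)$ to $xy(xz)$, and let $\to$ be the reflexive transitive closure of $\to_1$.

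Let $a\otimes b$ be the result of substituting $a1$ for every $1$ in $b$. This operation preserves $\to$ in each argument, and $ab\to a\otimes b$ by induction on $b$. Moreover,
$$a\otimes(b\otimes c)\to(a\otimes b)\otimes(a\otimes c).\tag{2.1}$$
Indeed, both sides preserve products as functions of $c$, and for $c=1$ the left side is $(a\otimes b)(a\otimes1)$.

Define $\partial1=1$ and $\partial(ab)=\partial a\otimes\partial b$. By induction, $a\to\partial a$. We claim that
$$a\to_1b\quad\text{implies}\quad b\to\partial a\to\partial b.\tag{2.2}$$
If $a=x(yz)$ and $b=xy(xz)$, then
$$b\to(\partial x\otimes\partial y)(\partial x\otimes\partial z)=\partial x\otimes(\partial y\,\partial z)\to\partial a,$$
and $\partial a\to\partial b$ by (2.1). If $a=xy$ and $b=x'y$ with $x\to_1x'$, then induction gives $b\to\partial x\,\partial y\to\partial x\otimes\partial y\to\partial x'\otimes\partial y$. A step inside $y$ is treated in the same way.

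By (2.2), $\partial$ preserves $\to$. For a fixed word $w$, consider the set of words $a$ such that $a\to\partial^mw$ for all large $m$. It contains $w$, it is trivially closed under backward steps, and it is closed under forward steps by (2.2). So it contains every word equivalent to $w$. Given $a$ and $b$, Lemma 2.1(ii) therefore provides $n$ and a word $v$ with $au_n\to v$ and $bu_n\to v$.

Call $x$ a *prefix* of the word $xc_1\cdots c_k$, where $k\ge0$. A step $\to_1$ applied to this word either takes place within $x$ or leaves $x$ a prefix. Hence $a$ and $b$ are equivalent to prefixes of $v$. Of two prefixes of $v$, one is a prefix of the other. $\blacksquare$

## 3. The finite algebras and their limit

For each $n\ge0$, the set $A_n=\{1,\dots,2^n\}$ carries a unique left-distributive operation $*$ with $a*1=a+1$ for $a<2^n$ and $2^n*1=1$ (Laver [8]; see also [4, 10]). Let $[a]_n$ be the value of the word $a$ in $A_n$, and write $a\equiv_\infty b$ if $[a]_n=[b]_n$ for all $n$. The limit algebra is $A_\infty=W/{\equiv_\infty}$. It is *free* if $\equiv_\infty$ coincides with $\equiv$.

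As in [6], a positive integer $m$ also denotes the word $1\cdot1\cdots1$ with $m$ factors. If $j$ lies in a left-distributive algebra, $j_a$ denotes the value of the word $a$ at $j$. Thus $j_1=j$ and $j_{m+1}=j_mj$, and $[m]_n$ is congruent to $m$ modulo $2^n$. The two lemmas below are well known; compare [6, §§3–4] and [10].

**Lemma 3.1.**

(i) *In $A_n$ we have $2^n*b=b$, and $a*b>a$ if $a<2^n$.*

(ii) *If $j$ lies in a left-distributive algebra and $j_{2^n}j=j$, then $j_a=j_{[a]_n}$ for every word $a$.*

(iii) *$[a]_{n+1}$ is congruent to $[a]_n$ modulo $2^n$.*

*Proof.* (i) Left multiplication by $2^n$ is an endomorphism fixing the generator, so it is the identity. For $a<2^n$, use induction downward on $a$ and upward on $b$. We have $a*1>a$, and $a*(b+1)=(a*b)*(a+1)$. The latter equals $a+1$ if $a*b=2^n$, and otherwise it exceeds $a*b>a$.

(ii) It suffices to show that $j_aj_b=j_{a*b}$ for $a,b\in A_n$. For $a=2^n$, left multiplication by $j_a$ fixes $j$, and hence fixes $j_b$. For $a<2^n$, use the same induction as in (i). The case $b=1$ is immediate, and
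$$j_aj_{b+1}=j_aj_b(j_aj)=j_{a*b}\,j_{a+1}=j_{(a*b)*(a+1)}=j_{a*(b+1)}.$$

(iii) Apply (ii), with $n+1$ in place of $n$, to the element $1$ of $A_n$. $\blacksquare$

The *signature* $s(a)\le\infty$ of a word $a$ is the supremum of the numbers $n$ with $[a]_n=2^n$. For example, $s(2^k)=k$. By Lemma 3.1(iii), if $k\le n$, then $2^k$ divides $[a]_n$ exactly when $s(a)\ge k$.

**Lemma 3.2.** *For each word $a$ there are natural numbers $o_n(a)\le n$ such that:*

(i) *for every word $b$, $s(ab)\ge n$ if and only if $s(b)\ge o_n(a)$;*

(ii) *$o_n(a)=n$ if and only if $s(a)\ge n$;*

(iii) *$o_{n+1}(a)\le o_n(a)+1$.*

*Proof.* Let $x_m=[a\cdot m]_n$ for $m\ge1$, so that $x_{m+1}=x_m*x_1$. By Lemma 3.1(i), this sequence increases strictly until it reaches $2^n$, say at $m=p$, and then starts again from $x_1$. Thus $x_m=2^n$ if and only if $p$ divides $m$. Since $x_{p+2^n}=x_p$, the number $p$ divides $2^n$. Write $p=2^{o_n(a)}$.

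Part (i) follows because $[ab]_n=x_m$ for $m=[b]_n$. For (ii), both $p=2^n$ and $[a]_n=2^n$ are equivalent to $x_1=1$. For (iii), consider the corresponding sequence in $A_{n+1}$. Its terms with indices $p$ and $2p$ are multiples of $2^n$. Only one positive multiple of $2^n$ is less than $2^{n+1}$, so this sequence reaches $2^{n+1}$ by index $2p$. $\blacksquare$

## 4. Embedding algebras

Let $f\colon\omega\to\omega$ be strictly increasing and different from the identity. Its *critical point* $\operatorname{cr}(f)$ is the least number it moves. Note that $f(\gamma)>\gamma$ for all $\gamma\ge\operatorname{cr}(f)$.

**Definition 4.1** ([6]). An *embedding algebra* is a set $A$ of strictly increasing functions from $\omega$ to $\omega$, with a left-distributive operation, such that $ab\ne\mathrm{id}$ and $\operatorname{cr}(ab)=a(\operatorname{cr}(b))$ whenever $a,b\in A$ and $b\neq\mathrm{id}$. It is *nontrivial* if it contains a function other than $\mathrm{id}$.

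**Theorem 4.2** (Dougherty and Jech [6]). *The following are equivalent:*

(i) *$A_\infty$ is free.*

(ii) *There is a nontrivial embedding algebra.*

(iii) *Every word has finite signature.*

The implication (i)$\Rightarrow$(iii) is immediate: if $s(a)=\infty$, then $a1\equiv_\infty1$, whereas $a1\not\equiv1$. In Section 6 we show that (iii) implies both (i) and (ii). In Section 7 we show that (ii) implies (iii).

## 5. Separation of words by critical points

Let $\Gamma$ be a well-ordered set; only $\Gamma=\omega$ is needed for Theorem 4.2.

**Definition 5.1.** An *action* on $\Gamma$ assigns to each word $a$ a strictly increasing function $e_a\colon\Gamma\to\Gamma$ other than the identity, so that equivalent words receive the same function and
$$\operatorname{cr}(ab)=e_a(\operatorname{cr}(b)),\qquad e_{ab}(e_a(\gamma))=e_a(e_b(\gamma)).\tag{5.1}$$
Here $\operatorname{cr}(a)$ is the least point moved by $e_a$; this point is necessarily moved upward.

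Fix an action. The second law gives
$$e_{ab}(\gamma)=e_a(e_b(\gamma))\qquad\text{for }\gamma<\operatorname{cr}(a).\tag{5.2}$$

**Lemma 5.2.** *Let $a,c,u$ be words and let $\mu=\operatorname{cr}(u)$. If $e_a(\kappa)=e_c(\kappa)=\mu$ for some $\kappa<\mu$, then $e_{u(ac)}(\mu)<e_{ua}(\mu)$.*

*Proof.* Let $w=ua$. By (5.2), $e_w(\kappa)=e_u(\mu)>\mu$. Hence
$$\mu\le e_{wc}(\mu)<e_{wc}(e_w(\kappa))=e_w(e_c(\kappa))=e_w(\mu)=\operatorname{cr}(wu).$$
So both $\mu$ and $e_{wc}(\mu)$ lie below $\operatorname{cr}(wu)$. Since $u(ac)\equiv w(uc)\equiv wu(wc)$, formula (5.2) now gives
$$e_{u(ac)}(\mu)=e_{wu}(e_{wc}(\mu))=e_{wc}(\mu)<e_w(\mu).\qquad\blacksquare$$

Let $\kappa_n=\operatorname{cr}(u_n)$. Then $\kappa_{n+1}=e_1(\kappa_n)$, so $\kappa_0<\kappa_1<\cdots$. By Lemma 2.1(ii), each word $a$ satisfies $e_a(\kappa_{n-1})=\kappa_n$ for all large $n$. Define
$$\theta_n(a)=\operatorname{cr}(u_nau_n)=e_{u_na}(\kappa_n).$$

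**Theorem 5.3.** *Let $a$ and $b$ be words. For all large $n$:*

(i) *$e_a(\theta_n(b))=\theta_{n+1}(ab)$;*

(ii) *if $a\not\equiv b$, then $\theta_n(a)\ne\theta_n(b)$;*

(iii) *if $a\not\equiv b$, then $e_a$ and $e_b$ differ at $\theta_n(1)$.*

*Proof.* (i) For large $n$ we have
$$a(u_nbu_n)\equiv au_n(ab)(au_n)\equiv u_{n+1}(ab)u_{n+1}.$$
Take critical points.

(ii) For any words $a$ and $c$, and all large $n$, Lemma 5.2 applies with $u=u_n$ and $\kappa=\kappa_{n-1}$. It gives $\theta_n(ac)<\theta_n(a)$. Hence $a<_Lb$ implies $\theta_n(b)<\theta_n(a)$ for all large $n$. Now use Theorem 2.2.

(iii) By (i), the two values are $\theta_{n+1}(a1)$ and $\theta_{n+1}(b1)$. They differ by (ii), since $a1\not\equiv b1$ by Lemma 2.1(i). $\blacksquare$

Part (iii) takes the place of [8, Theorem 13] and of Section 6 of [6]. The definition of $\theta_n(a)$ was suggested by [6, Lemma 6.6], which uses ordinals of this form to locate the supremum of the image of a critical point's predecessors under an embedding.

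## 6. The embedding algebra of the tables

Assume that every word has finite signature. Following [6, §7], define
$$e_a(k)=s(a\cdot2^k)\qquad(a\in W,\ k\in\omega).$$
The function $e_a$ depends only on the class of $a$ in $A_\infty$. Lemma 3.2(i) gives
$$e_a(k)\ge n\iff k\ge o_n(a),\qquad\text{and hence}\qquad s(ab)=e_a(s(b)).\tag{6.1}$$

We check that this is an action on $\omega$. If $n=e_a(k)$, then $o_{n+1}(a)\le o_n(a)+1\le k+1$, so $e_a(k+1)\ge n+1$. Thus $e_a$ is strictly increasing. By (6.1) and Lemma 3.2(ii),
$$e_a(k)>k\iff o_{k+1}(a)\le k\iff s(a)\le k.$$
So $e_a\ne\mathrm{id}$ and $\operatorname{cr}(a)=s(a)$, and (6.1) is the first law of (5.1). For the second law, let $c$ be the word $2^k$. Then
$$e_{ab}(e_a(k))=s(ab(ac))=s(a(bc))=e_a(e_b(k)).$$

Theorem 5.3(iii) now supplies the last implication in the cycle
$$a\equiv b\ \Longrightarrow\ a\equiv_\infty b\ \Longrightarrow\ e_a=e_b\ \Longrightarrow\ a\equiv b.$$
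Therefore $A_\infty$ is free, and $e_a\cdot e_b=e_{ab}$ is a well-defined operation which makes $\{e_a:a\in W\}$ a nontrivial embedding algebra. This proves that (iii) implies (i) and (ii) in Theorem 4.2.

The algebra obtained is the one constructed in [6]. It is isomorphic to $A_\infty$, it satisfies both laws (5.1), and every natural number is the critical point of one of its members.

## 7. Critical points in an arbitrary embedding algebra

Let $A$ be a nontrivial embedding algebra. Its members other than the identity form a subalgebra, so we may assume that $\mathrm{id}\notin A$.

The first lemma replaces the construction of a two-sorted algebra in [6, Proposition 5.5]. The device of removing inner factors by induction comes from [6, Lemma 5.6]. Working with truncated critical points allows one short induction to replace the two used there.

**Lemma 7.1.** *For each $\gamma\in\omega$ there is a congruence $\sim_\gamma$ on $A$ such that:*

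(i) *$rx\sim_\gamma x$ whenever $\operatorname{cr}(r)\ge\gamma$;*

(ii) *$x\sim_\gamma y$ implies $\min(\operatorname{cr}(x),\gamma)=\min(\operatorname{cr}(y),\gamma)$.*

*Proof.* Write $|x|=\min(\operatorname{cr}(x),\gamma)$, and call $r$ *high* if $\operatorname{cr}(r)\ge\gamma$. If $r$ is high, the rule for critical points shows that $wr$ is high for all $w$, and that $|rx|=|x|$ for all $x$.

Let $\sim_\gamma$ be the equivalence relation generated by the pairs
$$(rxy_1\cdots y_k,\ \ xy_1\cdots y_k),\qquad r\text{ high},\ k\ge0.$$
This set of pairs is closed under multiplication on the right. It is closed under multiplication on the left by $w$, because $w$ distributes over all the factors and $wr$ is high. So $\sim_\gamma$ is a congruence, and (i) holds.

For (ii), we prove $|rxy_1\cdots y_k|=|xy_1\cdots y_k|$ by induction on $k$, for all high $r$ and all $x,y_1,\dots,y_k$ at once. We have
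$$|xy_1\cdots y_k|=|r(xy_1\cdots y_k)|=|rx(ry_1)\cdots(ry_k)|.$$
It remains to replace $ry_i$ by $y_i$ for $i=1,\dots,k$ in turn. At step $i$, put $w=rxy_1\cdots y_{i-1}$. Then
$$
\begin{aligned}
|w(ry_i)(ry_{i+1})\cdots(ry_k)|&=|(wr)(wy_i)(ry_{i+1})\cdots(ry_k)|\\
&=|wy_i(ry_{i+1})\cdots(ry_k)|,
\end{aligned}
$$
by the induction hypothesis for $k-i$ and the high element $wr$. $\blacksquare$

Fix $j\in A$ and let $\gamma_n=\operatorname{cr}(j_{2^n})$. The next argument is adapted from Laver [8, Lemma 2 and Theorem 11]; compare [6, Proposition 8.3].

**Lemma 7.2.** *If $1\le m<2^n$, then $\operatorname{cr}(j_m)<\gamma_n$. In particular, $\gamma_0<\gamma_1<\cdots$.*

*Proof.* There is nothing to prove for $n=0$. Assume the statement for $n$. Put $N=2^n$, $r=j_N$ and $\gamma=\gamma_n$, and write $\sim$ for $\sim_{\gamma+1}$. Then
$$\operatorname{cr}(rj_m)=\operatorname{cr}(j_m)<\gamma\quad(1\le m<N),\qquad\operatorname{cr}(rj_N)=r(\gamma)>\gamma.$$

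We claim that $rj_m\sim j_{N+m}$ for $1\le m\le N$. For $m=1$ the two sides are equal. Suppose the claim holds for some $m<N$, and let $w=rj_m$. Since $\operatorname{cr}(w)<\gamma$, we have $\operatorname{cr}(wr)=w(\gamma)\ge\gamma+1$. Hence
$$rj_{m+1}=w(rj)=wr(wj)\sim wj\sim j_{N+m+1}.$$

By the claim and Lemma 7.1(ii),
$$\operatorname{cr}(j_{N+m})=\operatorname{cr}(j_m)\quad(1\le m<N),\qquad\gamma_{n+1}>\gamma_n.\tag{7.1}$$
This gives the statement for $n+1$. $\blacksquare$

By Lemma 7.1(i), $j_{2^n}j\sim_{\gamma_n}j$. Applying Lemma 3.1(ii) in the quotient $A/{\sim_{\gamma_n}}$, we obtain
$$j_a\sim_{\gamma_n}j_{[a]_n}\qquad\text{for every word }a.\tag{7.2}$$
If $[a]_n=2^n$, it follows that $\operatorname{cr}(j_a)\ge\gamma_n\ge n$. Therefore
$$s(a)\le\operatorname{cr}(j_a)<\infty.$$
This proves (ii)$\Rightarrow$(iii) and completes the proof of Theorem 4.2. $\blacksquare$

## 8. Further consequences and open problems

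The uniqueness theorem for embedding algebras follows from the same formulas.

**Corollary 8.1** ([6, Theorem 8.1(a)]). *If an embedding algebra is generated by one function $j\ne\mathrm{id}$, and every natural number is the critical point of one of its members, then it is the algebra of Section 6.*

*Proof.* Induction with (7.1) gives $\operatorname{cr}(j_m)=\gamma_k$, where $2^k$ is the largest power of $2$ dividing $m$. Taking $n>s(a)$ in (7.2), we get $\operatorname{cr}(j_a)=\gamma_{s(a)}$ for every word $a$. So the increasing sequence $\gamma_k$ lists all natural numbers, and $\gamma_k=k$. Thus $j_a(k)=\operatorname{cr}(j_aj_{2^k})=s(a\cdot2^k)=e_a(k)$. $\blacksquare$

Now let $j\colon V_\lambda\to V_\lambda$ be a nontrivial elementary embedding, where $\lambda$ is a limit ordinal. Let $A_j$ be the closure of $\{j\}$ under application, and let $P_j$ be its closure under application and composition. We use the standard identities [7, 8]
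$$(p\circ q)r=p(qr),\qquad p(q\circ r)=pq\circ pr,\qquad p\circ q=pq\circ p,\qquad\operatorname{cr}(pq)=p(\operatorname{cr}(q)).$$
Dougherty and Jech [6, §10] asked whether Laver's separation theorem extends from $A_j$ to $P_j$. It does; we do not know of an earlier proof.

**Corollary 8.2.** *Any two distinct members of $P_j$ differ at the critical point of some member of $A_j$.*

*Proof.* The restrictions of the embeddings $j_a$ to $\lambda$ form an action, so Section 5 applies. Each word $a\neq1$ has a unique expression $a_1(a_2(\cdots(a_d1)))$ with $d\ge1$. Put $\pi(a)=j_{a_1}\circ\cdots\circ j_{a_d}$. By the first two identities, every member of $P_j$ has this form.

A step $\to_1$ applied to $a$ either takes place inside some $a_i$ or replaces a pair $a_i,a_{i+1}$ by $a_ia_{i+1},a_i$. Neither change affects $\pi(a)$. So two distinct members of $P_j$ can be written as $\pi(a)$ and $\pi(b)$ with $a\not\equiv b$, having $d$ and $d'$ factors respectively.

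Let $n$ be large. If $d\ne d'$, the two embeddings send $\kappa_n$ to the distinct ordinals $\kappa_{n+d}$ and $\kappa_{n+d'}$. If $d=d'$, then by Theorem 5.3(i) they send $\theta_n(1)$ to $\theta_{n+d}(a)$ and $\theta_{n+d}(b)$, which are distinct by Theorem 5.3(ii). $\blacksquare$

The main open problem is still whether the equivalent statements of Theorem 4.2 can be proved without large cardinals. Dougherty and Jech [6, §9] showed that primitive recursive arithmetic does not suffice. Their argument rests on the growth of the sequence $\kappa_n$ in the algebra of Section 6, so it can be based on the construction given here. Much stronger lower bounds for this growth have since been obtained by Qi [9].
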